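# A one-page proof of the Papadima–Suciu bound for the BNSR invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Papadima and Suciu proved that the Bieri–Neumann–Strebel–Renz invariants of a space avoid the exponential tangent cones to its characteristic varieties. Under the exponential formula, they also avoid its resonance varieties. We prove both statements in full generality, directly from the definitions. The proof truncates a chain contraction, substitutes $e^{-t\chi(g)}$ for each group element $g$, and lets $t\to+\infty$.

## 1. The theorem

Let $X$ be a connected CW-complex with finite $k$-skeleton, $k\ge1$. Put $G=\pi_1(X)$ and fix $0\le q\le k$. The cellular chain complex $C$ of the universal cover consists of free left $\mathbb ZG$-modules, with one basis element for each cell of $X$. For a right $\mathbb ZG$-module $A$, we write $H_*(X;A)$ for the homology of $A\otimes_{\mathbb ZG}C$. The following definitions are those of [PS].

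For a homomorphism $\chi\colon G\to\mathbb R$, the *Novikov–Sikorav ring* $\Lambda_\chi$ consists of the formal sums $\sum n_g g$, with $n_g\in\mathbb Z$, that have only finitely many nonzero terms with $\chi(g)\le c$, for each real $c$. (In [PS] it is denoted $\widehat{\mathbb ZG}_{-\chi}$.) The *BNSR invariant* is
$$
\Sigma^q(X,\mathbb Z)=\{\chi\ne0 : H_i(X;\Lambda_\chi)=0\text{ for all }i\le q\}.
$$

The *characteristic varieties* and the *resonance varieties* of depth one are
$$
\begin{aligned}
\mathcal V^i(X)&=\{\rho\in\operatorname{Hom}(G,\mathbb C^\times): H_i(X;\mathbb C_\rho)\ne0\},\\
\mathcal R^i(X,F)&=\{a\in H^1(X;F): H^i\big(H^*(X;F),\,\cdot\,a\big)\ne0\},
\end{aligned}
$$
where $F=\mathbb R$ or $\mathbb C$. We identify $H^1(X;F)$ with $\operatorname{Hom}(G,F)$. The *exponential tangent cone* of $W\subseteq\operatorname{Hom}(G,\mathbb C^\times)$ is
$$
\tau_1(W)=\{z\in \operatorname{Hom}(G,\mathbb C):\exp(tz)\in W\text{ for all }t\in\mathbb C\}.
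$$
The *exponential formula* holds in degree $i$ if $\exp$ restricts to an isomorphism of germs $(\mathcal R^i(X,\mathbb C),0)\to(\mathcal V^i(X),1)$.

**Theorem** (Papadima–Suciu [PS, Theorems 1.1 and 9.2]). *Let $\chi\in\Sigma^q(X,\mathbb Z)$.*

**(a)** *We have $\chi\notin\tau_1\big(\bigcup_{i\le q}\mathcal V^i(X)\big)$. In particular, $\chi\notin\bigcup_{i\le q}\tau_1(\mathcal V^i(X))$.*

**(b)** *If the exponential formula holds in all degrees $i\le q$, then $\chi\notin\bigcup_{i\le q}\mathcal R^i(X,\mathbb R)$.*

*If $X$ is a $K(G,1)$, the same conclusions hold for $\chi$ in the Bieri–Renz invariant $\Sigma^q(G,\mathbb Z)$.*

## 2. Earlier proofs, and what is new

The hypothesis concerns $\Lambda_\chi$, while the conclusion concerns the characters $\exp(-t\chi)$. These characters cannot be evaluated term by term on $\Lambda_\chi$. For example, if $\chi(g)>0$, then $\sum n!\,g^n$ gives a divergent series for every $t$. I know of two published proofs, and both get around this by mapping $\Lambda_\chi$ to an auxiliary commutative ring.

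**The original proof** [PS, §§8–9] has four stages.

1. A change-of-rings spectral sequence passes to the commutative Novikov ring.
2. A Noetherian argument replaces $X$ by a finite complex.
3. Results from Farber's book [F1] pass to the rational Novikov ring and show that it is a principal ideal domain.
4. The structure theorem for modules, the universal coefficient theorem, linear independence of exponentials and a countability argument produce a suitable $t$.

**Suciu's second proof** [Su, Corollary 6.6] goes through a stronger, tropical bound.

1. It starts from the valuation theorem [PS, Theorem 10.1], which is proved by mapping $\Lambda_\chi$ to the completion of a valued field and changing rings.
2. It extends the characteristic varieties to the field of Puiseux series and tropicalizes them.
3. It shows that the real points of $\tau_1(W)$ lie in the tropicalization of $W$. This uses the theorem of [DPS] that $\tau_1(W)$ is a finite union of rational subspaces.

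The sharper tropical bounds of Liu–Liu [LL] and Liu–Suciu [LS] also rest on the valuation theorem, or on a higher-rank version of its proof.

**What is new** is the proof in §3. Its first step is the elementary fact underlying the change of rings with which both earlier proofs begin. All their remaining stages are replaced by one truncation and one limit. No auxiliary ring or algebraic geometry is needed, not even the fact that $\mathcal V^i(X)$ is Zariski closed. Irrational characters and the top degree $q=k$ need no separate treatment.

The individual ideas have precedents.

- Steps 1 and 2 are a standard device of $\Sigma$-theory, going back to Sikorav [Si] and Bieri–Renz [BR]; see [FGS, §3] and [HK, §3]. They are proved in full below.
- Determinants of matrices of the form "identity plus higher terms" appear in Farber's work [F2].
- The family $\exp(t\chi)$ was used in Morse–Novikov theory by Novikov [N] and Pajitnov [P]; see also [KP].

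The simplification is to evaluate the truncated contraction directly on this family, for large $t$. To my knowledge this proof has not appeared before.

## 3. The proof

Fix $\chi\in\Sigma^q(X,\mathbb Z)$. We identify maps between based free modules with their matrices. Call a matrix *positive* if $\chi(g)>0$ for every group element $g$ occurring in its entries.

**Step 1: contract.** The complex $\widehat C=\Lambda_\chi\otimes_{\mathbb ZG}C$ is free over $\Lambda_\chi$ and exact in degrees $\le q$. Hence there are $\Lambda_\chi$-linear maps $h_i\colon\widehat C_i\to\widehat C_{i+1}$ such that
$$
\partial h_i+h_{i-1}\partial=I\qquad(i\le q).\tag{1}
$$
Indeed, put $h_i=0$ for $i<0$ and proceed by induction. For a basis element $e$ of degree $i$, identity (1) in degree $i-1$ gives $\partial h_{i-1}\partial e=\partial e$. So $e-h_{i-1}\partial e$ is a cycle, and we choose $h_i(e)$ to be a chain with this boundary.

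**Step 2: truncate.** Let $B$ consist of the basis elements of degree $\le q$, together with those of degree $q+1$ that occur in the chains $h_q(e)$. This set is finite, even if $X$ has infinitely many $(q+1)$-cells. Choose $c$ such that $\chi(g)\ge-c$ for each of the finitely many $g$ occurring in the boundaries $\partial b$, $b\in B$.

Split each matrix entry to write $h_i=s_i+r_i$, where $s_i$ contains the terms with $\chi(g)\le c$ and $r_i$ contains those with $\chi(g)>c$. By the definition of $\Lambda_\chi$, the entries of $s_i$ lie in $\mathbb ZG$. Put $E_i=\partial r_i+r_{i-1}\partial$. Then (1) becomes
$$
\partial s_i+s_{i-1}\partial=I-E_i\qquad(i\le q).\tag{2}
$$
The finite square matrix $E_i$ is positive by the choice of $c$. Its entries lie in $\mathbb ZG$, because those of the left side of (2) do. Thus (2) is an identity of $\mathbb ZG$-linear maps on $C_i$.

**Step 3: let $t\to+\infty$.** For $t\in\mathbb C$, put $\rho_t=\exp(-t\chi)$ and tensor (2) with $\mathbb C_{\rho_t}$. Then $E_i$ becomes a complex matrix $E_i(t)$, whose entries are finite sums $\sum n_ge^{-t\chi(g)}$ with every $\chi(g)>0$. These entries tend to $0$ as $t\to+\infty$ along the real axis. Hence the entire function
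$$
f(t)=\prod_{i=0}^q\det\big(I-E_i(t)\big)
$$
tends to $1$.

Suppose that $f(t)\ne0$, and let $i\le q$. By (2), the invertible map $I-E_i(t)$ sends each $i$-cycle $z$ of $\mathbb C_{\rho_t}\otimes_{\mathbb ZG}C$ to the boundary $\partial s_iz$. So the finite-dimensional space of $i$-cycles injects into its subspace of boundaries, and the two are equal. We have shown that
$$
f(t)\ne0\quad\Longrightarrow\quad\exp(-t\chi)\notin\bigcup_{i\le q}\mathcal V^i(X).\tag{3}
$$

Since $f(t)\neq0$ for large real $t$, this proves **(a)**.

For **(b)**, suppose that $\chi\in\mathcal R^i(X,\mathbb R)$ for some $i\le q$. Then $-t\chi\in\mathcal R^i(X,\mathbb C)$ for all $t\neq0$, because complexifying a complex and rescaling its differential preserve the nonvanishing of cohomology. The exponential formula gives $\exp(-t\chi)\in\mathcal V^i(X)$ for all small $t\ne0$. By (3), the entire function $f$ vanishes on a punctured disc, and hence everywhere. This contradicts $f(t)\to1$. ∎

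## 4. The statement for groups

Let $R\subseteq\mathbb ZG$ be the subring spanned by the elements $g$ with $\chi(g)\ge0$. By definition [BR], a nonzero $\chi$ lies in $\Sigma^q(G,\mathbb Z)$ if the trivial $R$-module $\mathbb Z$ is of type $\mathrm{FP}_q$. Equivalently, it has a free resolution $P\to\mathbb Z$ with $P_i$ of finite rank for $i\le q$ [Br, VIII.4]. We use left modules. Using right modules replaces $\chi$ by $-\chi$, which does not affect the conclusions.

Papadima and Suciu deduce the group case by quoting the theorem of Sikorav and Bieri that $\Sigma^q(G,\mathbb Z)=\Sigma^q(K(G,1),\mathbb Z)$. We can avoid that theorem too, by obtaining (2) directly. The argument is a form of the Bieri–Renz criterion [BR, Theorem C].

Choose $a\in G$ with $\chi(a)>0$, and regard $P$ as a subcomplex of $C'=\mathbb ZG\otimes_RP$. For every integer $m$, multiplication by $a^m$ identifies $P\to\mathbb Z$ with $a^mP\to\mathbb Z$ as augmented complexes of abelian groups. So each $a^mP\to\mathbb Z$ is exact. This has two consequences.

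First, the increasing union $C'=\bigcup_{n\ge0}a^{-n}P$ is a free $\mathbb ZG$-resolution of $\mathbb Z$. It therefore computes the twisted homology of $K(G,1)$.

Second, since $Ra=aR$, the complex $aP$ is an $R$-subcomplex of $P$ that resolves $\mathbb Z$. The comparison lemma [Br, I.7] says that a map of modules lifts, uniquely up to homotopy, to a chain map from a free resolution of the source to any resolution of the target. So $\mathrm{id}_{\mathbb Z}$ lifts to a chain map $E\colon P\to aP\subseteq P$, and $I-E=\partial s+s\partial$ for some $R$-linear homotopy $s$ on $P$.

The entries of $E_i$ lie in $aR$, so $E_i$ is positive. Extending scalars gives (2) on $C'$, and Step 3 applies unchanged. This completes the proof of the theorem. ∎

## 5. The valuation bounds from the same identity

This section is not needed for the theorem. It shows that (2) also gives [PS, Theorem 1.2] and its tropical refinements in [Su] and [LS].

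Let $K$ be a field and $\sigma\colon G\to \mathrm{GL}_r(K)$ a representation, acting on row vectors. Write $\sigma(E_i)$ for the block matrix obtained by applying $\sigma$ to each entry of $E_i$. The dimension count in Step 3 gives, for $i\le q$,
$$
\det\big(I-\sigma(E_i)\big)\ne0\quad\Longrightarrow\quad H_i(X;K^r_\sigma)=0.\tag{4}
$$

**Corollary 1.** *Let $v\colon K\to\mathbb R\cup\{\infty\}$ be a valuation. Suppose that, for some $N\geq 0$, all entries of all the matrices $\sigma(g)$ have valuation at least $-N$. Then $\Sigma^q(X,\mathbb Z)$ is disjoint from the closure in $\operatorname{Hom}(G,\mathbb R)$ of*
$$
T=\{v\circ\rho:\ \rho\in\operatorname{Hom}(G,K^\times),\ H_i(X;K^r_{\rho\sigma})\ne0\text{ for some }i\le q\}.
$$

*Proof.* Let $\chi\in\Sigma^q(X,\mathbb Z)$. In Step 2, truncate at $c+N$ instead of $c$. Then $\chi>N$ on the finite set $S$ of group elements occurring in $E_0,\dots,E_q$. So
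$$
U=\{\psi\in\operatorname{Hom}(G,\mathbb R):\psi(g)>N\text{ for all }g\in S\}
$$
is an open neighbourhood of $\chi$.

If $v\circ\rho\in U$, then every entry of $(\rho\sigma)(E_i)$ has positive valuation. Hence $\det(I-(\rho\sigma)(E_i))$ is congruent to $1$ modulo the maximal ideal of the valuation ring, and is nonzero. By (4), $U\cap T=\emptyset$. ∎

For trivial $\sigma$, this contains [PS, Theorem 1.2(1)]. If in addition $K$ is the field of complex Puiseux series, it is Suciu's tropical bound [Su, Theorem 1.1]. For general $\sigma$, with $K$ an algebraically closed, nontrivially valued extension of the ground field, it gives the twisted bound of Liu and Suciu [LS].

**Corollary 2** ([PS, Theorem 1.2(2)]). *Let $-\chi\in\Sigma^q(X,\mathbb Z)$, let $\Gamma=\chi(G)\subset\mathbb R$, and let $\xi\colon G\to\Gamma$ be the induced surjection. Suppose that a character $\rho\colon\Gamma\to K^\times$ satisfies $H_i(X;K_{\rho\circ\xi})\ne0$ for some $i\le q$. Then $\rho$ is an algebraic integer, that is, it annihilates an element of $\mathbb Z\Gamma$ whose top coefficient is $1$.*

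*Proof.* Apply Steps 1 and 2 to $-\chi$, and put $\Delta=\prod_{i\le q}\det(I-\xi(E_i))\in\mathbb Z\Gamma$. Then $\Delta-1$ is supported on the negative elements of $\Gamma$, and $\rho(\Delta)=0$ by (4). ∎
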